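\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title[Invariance for integral normal o-graphs]{A short proof of invariance for the Hopf monoid invariant of framed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihalache, Suzuki and Terashima associated a scalar with an integral normal o-graph and a Hopf monoid in a symmetric pivotal category with trivial twists. They proved that it is invariant under local moves, and thus obtained an invariant of closed framed $3$-manifolds with $b_1=0$. We give a short proof in the same generality. The sixteen MP-moves are indexed by signed pairs of vertices of a $4$-simplex, and a single lemma carries invariance from one pair to any disjoint pair. The integer weights are treated as $2$-chains, so they need not be followed through the individual moves.
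\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum invariants of $3$-manifolds go back to Witten \cite{W}, Reshetikhin--Turaev \cite{RT} and Turaev--Viro \cite{TV}. Kuperberg \cite{Ku} showed that every finite dimensional Hopf algebra gives an invariant, provided that the manifold is framed. Mihalache, Suzuki and Terashima \cite{MST2} found a construction from ideal triangulations which uses only the structure maps of the Hopf algebra. They put integer weights on the normal o-graphs of Benedetti and Petronio \cite{BP}, and assign a solution of the pentagon equation to each crossing and an even power of the antipode to each weight. Their main theorem \cite[Theorem 3.3]{MST2} states that the resulting scalar $Z$ is invariant under the integral 0-2 move, the sixteen integral MP-moves and the H-move.

This paper gives a short proof of that theorem (Theorem \ref{main}) and of its consequence for framed $3$-manifolds (Proposition \ref{framed}).

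The difficulty lies in the MP-moves. In \cite{MST2}, the moves with zero weights are referred to the calculations in \cite{S,MST1}. One weighted move is computed, and the others are left as analogous. Muramatsu, Suzuki and Taguchi \cite{MuST} derived all sixteen moves from one of them and four pure sliding moves, first without and then with weights, and pointed out that this simplifies the proof of invariance. Garoufalidis, Kashaev and Suzuki \cite{GKS} extended the unweighted reduction to all twenty ordered $2$-$3$ moves. These reductions rest on a chart of relations among the individual moves, whose arrows are established by diagrams.

We take from \cite{S,MuST} the plan of combining one pentagon equation with the cancellation of two tetrahedra. Our contribution is to remove the case analysis and the tracking of weights. An MP-move is given by a sign and a pair $I$ of vertices of the ordered $4$-simplex. If $J$ is a pair disjoint from $I$, then gluing one tetrahedron to both sides of the move $I$ turns it into the move $J$, with the opposite sign. One line of algebra on chains shows that the weights come out correctly. The cycle of disjoint pairs
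\[
13,\quad 02,\quad 14,\quad 03,\quad 24
\]
has odd length, and every other pair is disjoint from one of its members. Hence all the moves follow from the pentagon equation.

The passage to framed manifolds also becomes shorter. When $b_1=0$, a framing is determined by its first vector field. We can therefore use the calculus of combed manifolds in \cite{BP} directly, without following the second vector field through the moves or reducing weights modulo $2$.

Section \ref{sec:hopf} contains all the Hopf algebra calculations needed for the proof. In Section \ref{sec:inv} we describe the moves and prove the theorem. Section \ref{sec:fram} treats framed $3$-manifolds. Section \ref{sec:ex} lists explicit weights for the moves and works out two examples.

\section{Hopf monoid and tensor network}\label{sec:hopf}

\subsection{Conventions}
Let $\mathcal C$ be a symmetric pivotal category with trivial twists and unit object $\mathbb I$, and let $(H,M,1,\Delta,\epsilon,S)$ be a Hopf monoid in $\mathcal C$. We use two standard facts, both of which are needed already to define $Z$.

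First, $\mathcal C$ is compact closed, so the value of a tensor network depends only on which legs are joined, and not on how the network is drawn \cite{KL}. Second, the antipode $S$ is invertible and reverses products and coproducts; see \cite{Ku}, or apply \cite{BKLT} to the idempotent completion of $\mathcal C$. In particular $S^2$ is an automorphism of the Hopf monoid $H$.

We use Sweedler notation as shorthand for morphisms of $\mathcal C$. A reordering of variables stands for the symmetry.

\subsection{The tensor of a tetrahedron}
For $n\in\Z$ define $W^{(n)}\colon H\otimes H\to H\otimes H$ by
\[
W^{(n)}(a\otimes b)=a\,S^n(b_{(1)})\otimes b_{(2)},
\]
and put $W=W^{(0)}$. We call the first tensor factor the \term{product strand} and the second the \term{coproduct strand}. Since $S^2$ is an automorphism, $W^{(n)}$ commutes with $S^2\otimes S^2$, and
\begin{equation}\label{shift}
(S^2\otimes\id)\,W^{(n)}\,(S^{-2}\otimes\id)=W^{(n+2)}.
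\end{equation}
We also have the well-known pentagon equation \cite{BS,Ka}
\begin{equation}\label{pent}
W_{12}W_{23}=W_{23}W_{13}W_{12},
\end{equation}
because both sides send $a\otimes b\otimes c$ to $ab_{(1)}c_{(1)}\otimes b_{(2)}c_{(2)}\otimes c_{(3)}$.

\begin{lem}\label{antipode}
Join the product strands of $W^{(k)}$ and $W^{(k+1)}$ end to end, and likewise their coproduct strands. Suppose that the two resulting strands meet the two tensors in the same order if $k$ is even, and in opposite orders if $k$ is odd. Then the network equals $\id_{H\otimes H}$.
\end{lem}

\begin{proof}
Let the product strand meet $W^{(m)}$ and then $W^{(n)}$, where $\{m,n\}=\{k,k+1\}$. The network sends $a\otimes b$ to
\[
aS^m(b_{(1)})S^n(b_{(2)})\otimes b_{(3)}\quad(k\text{ even}),\qquad
aS^m(b_{(2)})S^n(b_{(1)})\otimes b_{(3)}\quad(k\text{ odd}).
\]
Apply $S^k$ to $b_{(1)}S(b_{(2)})=\epsilon(b)1=S(b_{(1)})b_{(2)}$. As $S^k$ preserves products for even $k$ and reverses them for odd $k$, both expressions equal $a\otimes b$.
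\end{proof}

\section{Invariance for integral normal o-graphs}\label{sec:inv}

\subsection{Integral normal o-graph and Euler chain}
A \term{normal o-graph} is a connected oriented virtual link diagram, taken up to the Reidemeister type moves of virtual crossings. We work with its dual ordered ideal triangulation \cite{BP,GKS}.

Each real crossing is a tetrahedron $t=[0123]$ with ordered vertices, to which we give the sign $s(t)$ of the crossing. The four legs of the crossing are the faces of $t$. If $t$ is positive, the two strands run
\[
\text{from }[012]\text{ to }[013],\qquad\text{from }[023]\text{ to }[123].
\]
If $t$ is negative, both run backwards. Thus a face is outgoing or incoming according as its coefficient in $s(t)\,\partial t$ is $1$ or $-1$. Each edge of the graph glues an outgoing face to an incoming face, preserving the order of the vertices. From now on, ``face'' and ``edge'' refer to the triangulation.

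If some faces are left unglued, we call them \term{boundary faces} and call the resulting complex $K$ a \term{tangle}. An edge is \term{interior} if it lies in no boundary face.

\begin{defi}[Weight and Euler chain]
A \term{weight} on $K$ is a simplicial $2$-chain $x\in C_2(K;\Z)$. An \term{integral normal o-graph} is a normal o-graph with a weight, and $\mathcal{IG}$ denotes the set of these. For $t=[0123]$ put $d(t)=\frac12([02]+[13])$. The \term{Euler chain} of $(K,x)$ is
\[
E(K,x)=\partial x+\sum_{e\ \mathrm{interior}}e-\sum_t d(t)\ \in\ C_1(K;\tfrac12\Z).
\]
\end{defi}

If there are no boundary faces, then $x$ is a $1$-cochain on the dual branched spine $P$, and $E$ is the $2$-cochain $\delta x+c_P$. Here $c_P$ is the Euler cochain of \cite[Chapter 7]{BP}. Its value on a region is $1$ minus half the number of its corners dual to an edge $[02]$ or $[13]$; these corners carry the solid dots of \cite[Section 4.3]{MST2}.

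\subsection{H-move, integral 0-2 move and integral MP-move}
Each move replaces one weighted tangle by another. When faces are glued, their weights are added. We write $\sim$ for the equivalence relation on $\mathcal{IG}$ generated by the moves.

The \term{H-move} adds $\pm\partial t$ to the weight, for a tetrahedron $t$.

The \term{integral 0-2 move} inserts into a strand a tangle $B$, made of a positive tetrahedron $t$ and a negative tetrahedron $\bar t$. The single strand of $B$ passes through the five faces
\[
[023],\quad [123]=\overline{[123]},\quad \overline{[023]}=\overline{[013]},\quad \overline{[012]}=[012],\quad [013],
\]
which have weights $0,0,1,-1,0$. In $B$ we have $[01]=[02]$ and $[13]=[23]$, so general weights $w_0,\dots,w_4$ have Euler chain
\[
(w_1+w_3+1)[12]+(1-w_2)\overline{[03]}+(w_0+w_2+w_4-1)([01]+[23])-(w_0+w_4)[03].
\]
This vanishes exactly when $w_2=1$, $w_1+w_3=-1$ and $w_0+w_4=0$, that is, for the above weights and their images under H-moves.

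For the MP-moves, let $\Delta^4=[01234]$ and let $t_i$ be the facet omitting $i$. Given a pair $I$ of vertices and a sign $\sigma$, define
\begin{align*}
L(I,\sigma)&=\bigcup_{i\in I}t_i,\quad\text{with }s(t_i)=\sigma(-1)^i,\\
R(I,\sigma)&=\bigcup_{i\notin I}t_i,\quad\text{with }s(t_i)=-\sigma(-1)^i.
\end{align*}
The faces common to these two tangles are their six boundary faces. These have the same directions in both, since $\sum(-1)^i\partial t_i=0$. The tangle $L(I,\sigma)$ has no interior edge, and the only interior edge of $R(I,\sigma)$ is $I$.

The replacements of $L(I,\sigma)$ by $R(I,\sigma)$ are the twenty ordered $2$-$3$ moves. The four with $I=01$ or $I=34$ create a closed strand around $I$, and are the bumping moves. We call the other eight pairs \term{admissible}. They give the sixteen MP-moves.

\begin{defi}[Integral MP-move]
Let $I$ be admissible. Weights $x$ on $L(I,\sigma)$ and $x'$ on $R(I,\sigma)$ are \term{compatible} if
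\begin{equation}\label{compat}
E(L(I,\sigma),x)=E(R(I,\sigma),x')\quad\text{in } C_1(\Delta^4;\tfrac12\Z).
\end{equation}
An \term{integral MP-move} replaces $(L(I,\sigma),x)$ by $(R(I,\sigma),x')$, where $x$ and $x'$ are compatible.
\end{defi}

\begin{rem}
In \cite{MST2} the weights of the moves are given by pictures. We have described them instead by the condition they are chosen to satisfy: each region of the spine receives the same contribution to $\delta x+c_P$ before and after the move, so that the framing extends across it. We allow all such weights. By the next lemma and the above calculation for $B$, any one choice for each move generates the same relation $\sim$. Explicit weights are listed in Section \ref{sec:ex}.
\end{rem}

\begin{lem}\label{weights}
Any two compatible pairs for $(I,\sigma)$ are related by H-moves and by adding to both weights the same chain of boundary faces.
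\end{lem}

\begin{proof}
Let $(x,x')$ and $(z,z')$ be compatible. By \eqref{compat}, the chains $x'-x$ and $z'-z$ have the same boundary. Since $H_2(\Delta^4;\Z)=0$, they differ by an integral combination of the $\partial t_i$. Each $t_i$ lies on one side of the move, so after H-moves we have $x'-x=z'-z$. Then $x-z=x'-z'$ is supported on the faces common to both sides.
\end{proof}

\subsection{The invariant and the main theorem}
Given a weighted tangle $(K,x)$, put $W$ on each positive tetrahedron and $W^{(1)}$ on each negative one. The product strand passes through $[012]$ and $[013]$, and the coproduct strand through $[023]$ and $[123]$. Put $S^{2n}$ on each face of weight $n$. We denote the value of this network by $Z(K,x)$.

For an integral normal o-graph $\Gamma$, this value is the invariant $Z(\Gamma;H)\in\mathrm{End}(\mathbb I)$ of \cite{MST2}. In the notation of the appendix of that paper, $W$, $W^{(1)}$ and $S^2$ are the transposes of the actions of $T$, $\overline T$ and $G$ on the Fock space.

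\begin{thm}[{\cite[Theorem 3.3]{MST2}}]\label{main}
For every Hopf monoid $H$ in a symmetric pivotal category with trivial twists, $Z(\Gamma;H)$ is unchanged by the Reidemeister type moves, the H-move, the integral 0-2 move and the integral MP-moves. Hence it defines a map $\mathcal{IG}/{\sim}\to\mathrm{End}(\mathbb I)$.
\end{thm}

The proof uses the following form of Lemma \ref{antipode}.

\begin{lem}\label{cancel}
Let $e,e'$ be opposite edges of a signed tetrahedron $t=[0123]$, other than $[01],[23]$. Put
\[
y=\begin{cases}0&\text{if }\{e,e'\}=\{[02],[13]\},\\ [013]-[012]&\text{if }\{e,e'\}=\{[03],[12]\},\end{cases}
\]
so that
\begin{equation}\label{dy}
\partial y=2d(t)-e-e'.
\end{equation}
Give $t$ the weight $0$, and let $\bar t$ be a copy of $t$ with the opposite sign and the weight $y$. If $t$ and $\bar t$ are glued along the two faces containing $e$, the value of the resulting tangle is the identity on both strands.
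\end{lem}

\begin{proof}
One of the glued faces is on the product strand and the other is on the coproduct strand. If $e$ is $[02]$ or $[13]$, they are both incoming or both outgoing for $t$. The strands then meet $t$ and $\bar t$ in the same order, and Lemma \ref{antipode} applies with $k=0$.

Otherwise the strands meet them in opposite orders. By \eqref{shift}, the weighted $\bar t$ has value $W^{(-1)}$ if $t$ is positive, and $W^{(2)}$ if $t$ is negative. Lemma \ref{antipode} applies with $k=-1$ or $k=1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Z$ respects gluing, it suffices to compare the values of the two tangles in each move.

\medskip\noindent
\textbf{Reidemeister type moves and H-move.}
The former only redraw the network. The latter conjugates the tensor of one tetrahedron by $(S^2\otimes S^2)^{\pm1}$, with which it commutes.

\medskip\noindent
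\textbf{Integral 0-2 move.}
Take the tangle of Lemma \ref{cancel} with $t$ positive and $e=[12]$, and join the end of its coproduct strand to the start of its product strand. The result is $B$ with its weights, so $B$ has value $\id_H$.

\medskip\noindent
\textbf{Integral MP-moves.}
Say that $(I,\sigma)$ \emph{holds} if there are compatible weights $x,x'$ with
\begin{equation}\label{holds}
Z(L(I,\sigma),x)=Z(R(I,\sigma),x').
\end{equation}
Adding the same chain of boundary faces to $x$ and $x'$ composes both sides with the same powers of $S^2$. So by Lemma \ref{weights} and invariance under H-moves, \eqref{holds} is then true for all compatible weights.

The move $(13,-)$ holds. Indeed, all five tetrahedra are positive, and with zero weights both Euler chains equal $-\frac12([02]+[03]+[14]+[24])$. Order the incoming faces as $[012],[023],[034]$ and the outgoing faces as $[014],[124],[234]$. Then $t_1,t_3$ act as $W_{23},W_{12}$, and $t_4,t_2,t_0$ act as $W_{12},W_{13},W_{23}$, in these orders. So \eqref{holds} is the pentagon equation \eqref{pent}.

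\smallskip
\emph{Claim. If $I$ and $J$ are disjoint admissible pairs and $(I,\sigma)$ holds, then $(J,-\sigma)$ holds.}
\smallskip

Let $t$ be the tetrahedron spanned by $I\cup J$, with the sign it has in $R(I,\sigma)$. Its opposite edges $I$ and $J$ are not its edges $[01]$ and $[23]$, for otherwise one of them would be $01$ or $34$ in $\Delta^4$. Let $\bar t$ and $y$ be given by Lemma \ref{cancel} with $e=J$ and $e'=I$. By the definition of the signs,
\[
R(I,\sigma)=L(J,-\sigma)\cup t,\qquad R(J,-\sigma)=L(I,\sigma)\cup\bar t.
\]
The two faces of $t$ containing $J$ are boundary faces of the move $(I,\sigma)$. Choose compatible weights $x,x'$ for this move. After subtracting the same chain from both, we may assume that $x'$ vanishes on these two faces. Then $x'$ is a weight on $L(J,-\sigma)$.

Now glue $\bar t$, with weight $y$, to both sides of \eqref{holds} along these two faces. On the right it cancels $t$ by Lemma \ref{cancel}, and we get
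\[
Z(R(J,-\sigma),x+y)=Z(L(J,-\sigma),x').
\]
These weights are compatible because $x$ and $x'$ are, and because \eqref{dy} gives
\begin{align*}
E(R(J,-\sigma),x+y)-E(L(I,\sigma),x)&=\partial y+J-d(t)=d(t)-I\\
&=E(L(J,-\sigma),x')-E(R(I,\sigma),x').
\end{align*}
This proves the claim.

Consecutive pairs in the cycle
\begin{equation}\label{cycle}
13\to02\to14\to03\to24\to13
\end{equation}
are disjoint. Its length is odd, so going around twice shows that each of these five pairs holds with both signs. The remaining admissible pairs $12$, $04$, $23$ are disjoint from $03$, $13$, $14$, respectively. Hence all sixteen moves hold.
\end{proof}

\section{Application to closed framed $3$-manifolds}\label{sec:fram}

Manifolds are connected and oriented. Combed or framed manifolds are \term{equivalent} if an orientation preserving diffeomorphism matches their combings or framings up to homotopy.

\subsection{Closed normal o-graph and framing}
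A normal o-graph is \term{closed} if the thickening of its spine $P$ is bounded by a sphere, which the vector field normal to $P$ divides into an incoming and an outgoing disk. Capping with a ball gives a closed combed manifold $(M,v)$. Note that $H^i(P;\Z)=H^i(M;\Z)$ for $i\le2$. We use two results of Benedetti and Petronio.
\begin{enumerate}
\item[(BP1)] This construction is a bijection from closed normal o-graphs, modulo the unweighted 0-2 move and MP-moves, to equivalence classes of closed combed $3$-manifolds \cite[Theorem 1.4.1]{BP}.
\item[(BP2)] The cochain $c_P$ represents the Euler class of $v^\perp$. A weight $x$ with $\delta x=-c_P$ determines a framing of $M$ with first vector field $v$ \cite[Sections 7.1 and 7.2]{BP}.
\end{enumerate}
In (BP2) we count rotations with the sign used in \cite{MST2}. An integral normal o-graph is \term{framed} if it is closed and its Euler chain vanishes.

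\subsection{Manifolds with $b_1=0$}

\begin{prop}[{\cite[Proposition 4.1]{MST2}}]\label{framed}
The construction (BP2) induces a bijection from framed integral normal o-graphs with $b_1(M)=0$, modulo $\sim$, to equivalence classes of closed framed $3$-manifolds with $b_1=0$. Consequently $Z(-;H)$ is an invariant of these framed manifolds.
\end{prop}

\begin{proof}
The hypothesis says that $H^1(M;\Z)=0$. This has two standard consequences.
\begin{enumerate}
\item[(a)] Two framings with homotopic first vector fields are homotopic. Indeed, by homotopy lifting for $SO(3)\to S^2$ we may assume that the first fields agree. The framings then differ by a map $M\to SO(2)$, which is null-homotopic.
\item[(b)] Two framed weights on the same graph are related by H-moves. Indeed, their difference is a $1$-cocycle on $P$, hence a coboundary.
\end{enumerate}

The integral moves preserve closedness and the combed manifold by (BP1). They preserve the condition $E=0$, by \eqref{compat} and the vanishing of the Euler chain of $B$. By (a) they preserve the framed manifold, so the map is well-defined.

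Given a framed manifold, represent its first vector field $v$ by a closed normal o-graph. The Euler class of $v^\perp$ vanishes, so this graph has a framed weight, and by (a) the weight represents the given framing. Thus the map is surjective.

Finally, suppose that two framed graphs represent equivalent framed manifolds. By (BP1), a sequence of unweighted moves joins the underlying graphs. By (BP2) and (b), each graph in the sequence has a framed weight, unique up to H-moves. It therefore suffices to lift each move, in the direction that adds tetrahedra, to a sequence of integral moves. The integral 0-2 move can be performed whatever the weight is. For an MP-move, take a compatible pair $(x,x')$, which exists by the proof of Theorem \ref{main}. H-moves make the weight of the inner face of $L(I,\sigma)$ agree with $x$. Any discrepancy on the boundary faces can be left outside the tangle, and then the integral move applies. Thus the map is injective.
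\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Weights of the MP-moves}
At every step of \eqref{cycle} the two pairs are the edges $[02]$ and $[13]$ of the tetrahedron they span, so $y=0$. Hence zero weights are compatible for these ten moves, which are the moves of Type A in \cite{MST2}. For the other six, of Type B, the proof gives $x=0$ and the following $x'$, for either sign $\sigma$:
\[
\begin{array}{c|ccc}
I&12&04&23\\ \hline
x'&[013]-[012]&[014]-[013]&[124]-[123]
\end{array}
\]

\begin{ex}
For the move $(12,-)$, label the incoming faces $[014],[023],[134]$ by $a,b,c$, and order the outgoing faces as $[013],[024],[234]$. The identity obtained is
\[
aS(c_{(1)})\otimes bc_{(2)}\otimes c_{(3)}
=S^2\Bigl(S^{-2}\bigl(aS(b_{(2)}c_{(1)})\bigr)b_{(1)}\Bigr)\otimes b_{(3)}c_{(2)}\otimes c_{(3)}.
\]
One can confirm it directly from $S^{-1}(b_{(2)})b_{(1)}=\epsilon(b)1$.
\end{ex}

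\subsection{A framed $S^3$}

\begin{ex}
Take one positive tetrahedron. Glue $[013]$ to $[023]$ with weight $n$, and $[123]$ to $[012]$ with weight $m$. All edges other than $[03]$ become one edge $e$, and $E=(1-n)[03]+(2n+m)e$. The framed weight is thus $(n,m)=(1,-2)$, and
\[
Z=\mathrm{Tr}\bigl(S^2\circ M^{\mathrm{op}}\circ(\id\otimes S^{-4})\circ\Delta\bigr).
\]
This is the framed $S^3$ whose invariant is evaluated by means of integrals in \cite[Section 5.2]{MST2}.
\end{ex}

\end{document}
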